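\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\kx}{k^{\times}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BrPic}{\operatorname{BrPic}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\PSL}{\operatorname{PSL}}
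\newcommand{\SU}{\operatorname{SU}}

\begin{document}
\title[Solvability is not determined by the fusion rules]{Solvability of a fusion category is not determined by its fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esca\~nuela Gonz\'alez and Natale asked whether the fusion rules of a fusion category decide if it is solvable. We show that they do not. We construct two integral fusion categories of rank $184$ and dimension $2^3\cdot 3^8\cdot 7$ with the same commutative Grothendieck ring. One is solvable and is the representation category of a semisimple Hopf algebra. The other has $\PSL_2(7)$ as a composition factor. Both are Morita duals. Each has only one simple object outside a fixed subcategory.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} We work over an algebraically closed field $k$ of characteristic zero and use the terminology of \cite{EGNO}. Two fusion categories have \emph{the same fusion rules} if some bijection between their isomorphism classes of simple objects induces an isomorphism of Grothendieck rings. Following Etingof, Nikshych and Ostrik \cite{ENO2}, a fusion category is \emph{solvable} if it is Morita equivalent to one obtained from $\vect$ by successive graded extensions by cyclic groups. If arbitrary finite groups are allowed, the category is called \emph{weakly group-theoretical}.
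\smallbreak
For a finite group $G$, the category $\Rep(G)$ is solvable exactly when $G$ is, and its fusion rules carry the same information as the character table. The character table shows whether $G$ is solvable, and it even determines the composition factors of $G$ \cite{KLST}. Esca\~nuela Gonz\'alez and Natale \cite{EN} raised the corresponding question for fusion categories:
\begin{quote}
\emph{Is the solvability of a fusion category determined by its fusion rules?}
\end{quote}
They obtained a positive answer for several families of non-solvable categories attached to exact factorizations of symmetric and alternating groups. They also proved that the solvability of a group-theoretical category is determined by another invariant, the $S$-matrix of its Drinfeld center. Two further facts point in the same direction: nilpotency depends only on the fusion rules \cite{GN}, and every fusion category of dimension $p^aq^b$ is solvable \cite{ENO2}. To our knowledge the general question has remained open.

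\medbreak {\bf 2.} We prove that the answer is negative. Let $B$ be the non-abelian group of order $21$, acting transitively on seven points, and put
\[
F=(\ZZ/3\ZZ)^7\rtimes B .
\]

\begin{theorem}\label{main}
There are fusion categories $\C$ and $\D$ with the following properties.
\begin{enumerate}
\item Each of them contains $\Rep(F)$ as a fusion subcategory and has exactly one further simple object $\rho$. In both, $\FPdim(\rho)=567$ and
\[
Y\otimes\rho\cong\rho\otimes Y\cong \dim(Y)\,\rho,\qquad
\rho\otimes\rho\cong 486\,\rho\ \oplus\bigoplus_{Z\in\Irr(F)}\dim(Z)\,Z,
\]
for all $Y\in\Rep(F)$. In particular, $\C$ and $\D$ have the same fusion rules.
\item $\D$ is solvable. It is the representation category of a group-theoretical semisimple Hopf algebra.
\item $\C$ is not solvable. It is weakly group-theoretical but not group-theoretical, and its Drinfeld center contains $\Rep(\PSL_2(7))$.
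\end{enumerate}
\end{theorem}

Natale's Jordan-H\"older theorem \cite{Nat} attaches composition factors to every weakly group-theoretical fusion category. In contrast with the case of groups, the fusion rules do not determine them.

\begin{corollary}\label{factors}
For every $n\geq 1$ there are weakly group-theoretical fusion categories $\C_0,\dots,\C_n$ with the same fusion rules such that $\C_0$ is solvable and $\PSL_2(7)$ occurs exactly $j$ times among the composition factors of $\C_j$.
\end{corollary}

\medbreak {\bf 3.} The construction is related to the work of Galindo and Plavnik \cite{GP}, who describe tensor functors between Morita duals through bimodule categories over the original categories. One consequence of their description is that the dual of $\vect_F$ with respect to a module category $\M$ depends only on the orbit of $\M$ under the Brauer-Picard group.

\medbreak {\bf 3.1} Suppose that $\vect_F$ lies inside a larger fusion category $\E$, and take the dual of $\E$ with respect to the module category induced from $\M$. This dual is the direct sum of the dual of $\vect_F$ and a complement. Moving $\M$ inside its orbit changes neither the first summand nor the Morita class of the whole. It can change the complement, because an invertible $\vect_F$-bimodule category need not extend to $\E$. The complement can be computed with the bisets and cocycles of \cite[Section 7]{GP}. When it has a single simple object, the fusion rules retain nothing of $\E$ except its dimension (Proposition \ref{collapse}).

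\medbreak {\bf 3.2} We carry this out for two categories $\E$ of dimension $8|F|$. They are built from the two doubly transitive groups of degree $8$ and order $168$, namely $(\ZZ/2\ZZ)^3\rtimes B$ and $\PSL_2(7)$. Both groups have $B$ as point stabilizer. The first category is pointed. The second comes from a $\PSL_2(7)$-graded extension, constructed from two orthogonal representations of $\PSL_2(7)$ over $\FF_3$ that agree on $B$.

\medbreak {\bf 4.} Some ingredients have well known antecedents. Fusion rules of the shape in Theorem \ref{main} occur for the groups studied by Gagola \cite{Gag}, and they generalize those of near-group categories \cite{Sie}. The cocycle in Section \ref{solvable} adapts the construction of non-degenerate $2$-cocycles from bijective $1$-cocycles due to Etingof and Gelaki \cite{EG}. Orthogonal groups over finite fields were used to build non-group-theoretical graded extensions in \cite{GNN,JL}.

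\medbreak {\bf 5.} Section \ref{prelim} states the results that we quote. Section \ref{duals} treats the Morita duals of a category containing $\vect_F$. Section \ref{fano} introduces the groups and modules used in the examples. The categories $\D$ and $\C$ are constructed in Sections \ref{solvable} and \ref{nonsolvable}, and Section \ref{proof} completes the proofs of Theorem \ref{main} and Corollary \ref{factors}. The group cohomology that we need is computed in the Appendix.

\section{Preliminaries}\label{prelim}

The \emph{rank} of a semisimple category is the number of isomorphism classes of its simple objects. The Drinfeld center of $\E$ is denoted by $\Z(\E)$, and the character group of a finite abelian group $\Lambda$ by $\widehat\Lambda$. We fix a primitive cube root of unity $\zeta\in k$.

\subsection{Morita duals}
Let $\M$ be an indecomposable semisimple module category over a fusion category $\E$. Its module endofunctors form the dual fusion category $\E^*_\M$, which has the same Frobenius-Perron dimension as $\E$ \cite{ENO}. If $\M$ is the category of right modules over an algebra $R$ in $\E$, then $\E^*_\M$ is, up to reversing the tensor product, the category ${}_R\E_R$ of $R$-bimodules in $\E$.

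The Brauer-Picard group $\BrPic(\E)$ consists of the equivalence classes of invertible $\E$-bimodule categories. By \cite[Theorem 1.1 and Proposition 5.1]{GP}, two duals $\E^*_\M$ and $\E^*_\N$ are tensor equivalent if and only if $\M\cong\X\boxtimes_\E\N$ for some $\X\in\BrPic(\E)$.

For a subgroup $K$ of a finite group $F$ and $\psi\in Z^2(K,\kx)$, we write $\M(K,\psi)$ for the category of right modules in $\vect_F$ over the twisted group algebra $k_\psi[K]$. Thus $\M(F,1)=\vect$, and the corresponding dual is $\Rep(F)$.

\subsection{Solvable categories}\label{solv-facts}
We use the following facts from \cite[Propositions 2.9 and 4.5]{ENO2}. Solvability passes to Morita equivalent categories, Deligne products, Drinfeld centers and fusion subcategories. Each of $\vect_G$ and $\Rep(G)$ is solvable if and only if $G$ is. The center of a faithfully $G$-graded fusion category contains $\Rep(G)$.

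A weakly group-theoretical category is Morita equivalent to one obtained from $\vect$ by successive extensions by simple groups. These groups, counted with multiplicity, do not depend on any choice \cite{Nat}. They are the \emph{composition factors} of the category.

\subsection{Graded extensions of pointed categories}\label{ext-facts}
Let $\Lambda$ be a finite abelian group. The simple objects of $\Z(\vect_\Lambda)$ form the group $A=\Lambda\oplus\widehat\Lambda$, with quadratic form $(a,\chi)\mapsto\chi(a)$. By \cite[Theorem 1.1 and Corollary 1.2]{ENO3},
\begin{equation}\label{brpic}
\BrPic(\vect_\Lambda)\cong O(A).
\end{equation}
The isometry $\alpha$ attached to a bimodule category $\X$ is determined by requiring that $z\otimes(-)$ and $(-)\otimes\alpha(z)$ be isomorphic bimodule endofunctors of $\X$ for all $z\in A$. (The opposite convention replaces $\alpha$ by $\alpha^{-1}$, which affects nothing below.)

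Let $c\colon S\to\BrPic(\vect_\Lambda)$ be a homomorphism from a finite group. By \cite[Theorem 1.3]{ENO3}, there is a fusion category $\G=\bigoplus_{s\in S}\G_s$ with $\G_1=\vect_\Lambda$ and $\G_s\cong c(s)$ provided that two obstructions vanish. They lie in $H^3(S,A)$ and $H^4(S,\kx)$. By \cite[Corollary 3.10]{GNN}, such a category $\G$ is group-theoretical if and only if $A$ has an $S$-stable Lagrangian subgroup.

\section{Morita duals of a category containing $\vect_F$}\label{duals}

In this section $F$ is any finite group and $\E$ is a fusion category containing $\vect_F$ as a fusion subcategory. Write $\E=\vect_F\oplus\E'$, where $\E'$ is spanned by the remaining simple objects. Then $\E'$ is a $\vect_F$-bimodule category, and the set $X$ of isomorphism classes of its simple objects is an $F$-biset. For $R=k_\psi[K]$ with $K\subseteq F$, put
\begin{equation}\label{decomp}
\E(K,\psi):={}_R\E_R={}_R(\vect_F)_R\ \oplus\ {}_R\E'_R .
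\end{equation}
This is a fusion category Morita equivalent to $\E$, and the first summand is a fusion subcategory.

\begin{proposition}\label{collapse}
Suppose that $\M(K,\psi)$ lies in the $\BrPic(\vect_F)$-orbit of $\vect$ and that ${}_R\E'_R$ has a unique simple object $\rho$. Then the first summand in \eqref{decomp} is tensor equivalent to $\Rep(F)$, and
\[
Y\otimes\rho\cong\rho\otimes Y\cong \dim(Y)\,\rho,\qquad
\rho\otimes\rho\cong \kappa\,\rho\ \oplus\bigoplus_{Z\in\Irr(F)}\dim(Z)\,Z
\]
for all $Y\in\Rep(F)$. The numbers $d=\FPdim(\rho)$ and $\kappa$ are given by
\[
d^2=\FPdim(\E)-|F|,\qquad \kappa=d-|F|/d .
\]
\end{proposition}

\begin{proof}
The first assertion is the result of \cite{GP} quoted above. For $Y,Z\in\Rep(F)$ we have $\Hom(Y\otimes\rho,Z)\cong\Hom(\rho,Y^*\otimes Z)=0$. So $Y\otimes\rho$ is a multiple of $\rho$, and comparing dimensions shows that the multiplicity is $\dim(Y)$. The same argument applies to $\rho\otimes Y$.

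Since $\rho^*$ is simple and is not in $\Rep(F)$, we have $\rho^*\cong\rho$. Hence, for $Z$ simple, $\Hom(Z,\rho\otimes\rho)\cong\Hom(Z\otimes\rho,\rho)$ has dimension $\dim(Z)$. This gives the formula for $\rho\otimes\rho$ with some $\kappa$, and therefore $d^2=\kappa d+|F|$. Finally, $|F|+d^2=\FPdim(\E(K,\psi))=\FPdim(\E)$.
\end{proof}

The next two lemmas serve to check the two hypotheses.

\begin{lemma}\label{orbit}
The following module categories lie in the $\BrPic(\vect_F)$-orbit of $\vect$:
\begin{enumerate}
\item $\M(F,\psi)$, for every $\psi\in Z^2(F,\kx)$;
\item $\M(K,1)$, whenever $F=P\rtimes K$ with $P$ abelian and $\widehat P\cong P$ as $K$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{GP} it suffices to show that the dual is $\Rep(F)$.

(1) The identity functor of $\vect_F$, with tensor structure $\psi$, is an autoequivalence carrying $k[F]$ to $k_\psi[F]$.

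(2) Send a $k[K]$-bimodule $Y$ in $\vect_F$ to $\bigoplus_{x\in P}Y_x$, with $K$ acting by conjugation. This is a tensor equivalence onto the equivariantization $(\vect_P)^K$; see \cite[Proposition 3.2]{Nik}. The latter category is $\Rep(\widehat P\rtimes K)\cong\Rep(F)$.
\end{proof}

\begin{lemma}\label{count}
The category ${}_R\E'_R$ has rank one in each of the following cases:
\begin{enumerate}
\item $K\times K$ acts freely and transitively on $X$;
\item $\E=\vect_G$, $K=F$, $G=F\sqcup FgF$, and the twisted group algebra of $F\cap gFg^{-1}$ with respect to
\[
\psi_g(a,b)=\psi(a,b)\,\psi(g^{-1}ag,g^{-1}bg)^{-1}
\]
is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
An $R$-bimodule in $\E'$ is an equivariant object for an action of $K\times K$ on $\E'$, whose effect on $X$ is given by the biset structure. Simple equivariant objects correspond to pairs formed by an orbit in $X$ and a simple module over a twisted group algebra of its stabilizer \cite[Section 7]{GP}. This proves (1).

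In case (2) there is one orbit, with stabilizer $F\cap gFg^{-1}$. Denote by $[a]$ the standard basis elements of $R$. The stabilizer acts on the degree $g$ part of a bimodule by $y\mapsto [a]\,y\,[g^{-1}ag]^{-1}$, so the cocycle is $\psi_g$. See also \cite[Proposition 3.1]{Ost}.
\end{proof}

\section{Groups and modules attached to the Fano plane}\label{fano}

\subsection{The groups $B$ and $S$}
We take $\FF_7$ as the set of points of the Fano plane, and the translates of $\{1,2,4\}$ as its lines:
\[
124,\quad 235,\quad 346,\quad 450,\quad 561,\quad 602,\quad 013 .
\]
Its collineation group $S\cong\operatorname{GL}_3(2)\cong\PSL_2(7)$ is simple of order $168$. It contains
\[
u\colon i\mapsto i+1,\qquad t\colon i\mapsto 2i,\qquad w=(2\,4)(5\,6).
\]
Put $U=\langle u\rangle$, $T=\langle t\rangle$ and $B=U\rtimes T$. Let $\lambda\colon B\to\FF_3$ be the homomorphism with $\lambda(u)=0$ and $\lambda(t)=1$.

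Since $t=(1\,2\,4)(3\,6\,5)$, we have $wtw^{-1}=t^{-1}$. The permutation $w$ has exactly three fixed points, so it is not an affine map and does not normalize $U$. Therefore
\begin{equation}\label{bruhat}
B\cap wBw^{-1}=T,\qquad S=B\sqcup BwB,
\end{equation}
where the second equality follows from $|BwB|=21^2/3=147$.

\subsection{The modules $P$ and $M$}
Let $P=\bigoplus_{i\in\FF_7}\FF_3e_i$ be the permutation module, with its standard symmetric form $x\cdot y$. From now on $F=P\rtimes B$, as in the Introduction. Let $\sigma\colon P\to\FF_3$ be the sum of the coordinates and let $M=\ker\sigma$. As $7\neq 0$ in $\FF_3$, the space $P$ is the orthogonal direct sum of $M$ and the line of constant vectors. In particular the form is non-degenerate on $M$, and
\begin{equation}\label{Fsplit}
F\cong(M\rtimes B)\times\FF_3 .
\end{equation}

\begin{lemma}\label{M}
\begin{enumerate}
\item $M$ is a free $\FF_3T$-module of rank two.
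\item Every six-dimensional $\FF_3B$-module on which $u$ acts non-trivially is simple and isomorphic to $M$.
\item Every $B$-invariant symmetric bilinear form on $M$ is a multiple of $x\cdot y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Forgetting the coordinate of $e_0$ identifies $M$ with the permutation module of $T$ on $\FF_7\setminus\{0\}$.

(2) The order of $3$ modulo $7$ is $6$, so $\FF_3U\cong\FF_3\times\FF_{3^6}$. A module as in the statement is therefore a line over $\FF_{3^6}$, and hence is simple. The element $t$ acts on it semilinearly, with respect to the automorphism of order three of $\FF_{3^6}$ given by $u\mapsto u^2$. By Galois descent the line has a basis vector fixed by $t$. This determines the module.

(3) The group $B$ is transitive on points, and also on unordered pairs of points because $-1\notin\{1,2,4\}$. So the invariant symmetric forms on $P$ are spanned by $x\cdot y$ and $\sigma(x)\sigma(y)$. Every invariant symmetric form on the direct summand $M$ extends to $P$.
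\end{proof}

\subsection{Two orthogonal representations of $S$}
Let $\pi_1\colon S\to O(M)$ be the representation by permutation of coordinates.

\begin{proposition}\label{two-reps}
There is a representation $\pi_2\colon S\to O(M)$, not isomorphic to $\pi_1$, such that $\pi_1(s)=\pi_2(s)$ for $s\in B$, while $\pi_1(s)-\pi_2(s)$ is invertible for $s\notin B$.
\end{proposition}

\begin{proof}
The group $\PSL_2(7)$ is a subgroup of $\SU_3(3)$ \cite{Atlas}. So $S$ acts faithfully on $\FF_9^3$ by maps of determinant one that preserve a non-degenerate hermitian form. The trace of this form is a non-degenerate invariant symmetric form on the underlying six-dimensional $\FF_3$-space. By Lemma \ref{M}(2) this space is isomorphic to $M$ as a $B$-module. We use such an isomorphism to transport to $M$ both the $\FF_9$-structure and the action of $S$, which we call $\pi_2$. Then $\pi_2=\pi_1$ on $B$, and $\pi_2$ preserves $x\cdot y$ by Lemma \ref{M}(3).

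We compute the two actions of $w$ on the fixed space $M^T$. The permutation $w$ preserves each orbit of $T$ in $\FF_7$, so $\pi_1(w)$ is the identity on $M^T$.

By Lemma \ref{M}(1), $M^T$ is a line over $\FF_9$. The $\FF_9$-linear operator
\[
\nu=t-t^{-1}=t^{-1}(t+1)(t-1)
\]
is nilpotent with kernel $M^T$, so it has a single Jordan block. It anticommutes with $\pi_2(w)$. Hence, if $\pi_2(w)$ acts on $M^T$ by $\varepsilon=\pm1$, it acts on the successive quotients of the flag $0\subset\ker\nu\subset\ker\nu^2\subset M$ by $\varepsilon,-\varepsilon,\varepsilon$. Its determinant over $\FF_9$ is then $-\varepsilon$, and so $\varepsilon=-1$. In particular $\pi_1\not\cong\pi_2$.

The kernel of $\pi_1(w)-\pi_2(w)$ is $T$-stable, because $w$ normalizes $T$. We have just seen that it meets $M^T$ trivially. A non-zero $\FF_3T$-module has a non-zero fixed vector, so the kernel is zero. By \eqref{bruhat}, every $s\notin B$ has the form $bwb'$ with $b,b'\in B$, and then $\pi_1(s)-\pi_2(s)=b\,(\pi_1(w)-\pi_2(w))\,b'$ is invertible.
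\end{proof}

\section{The solvable category}\label{solvable}

For a line $\ell$, let $v_\ell$ be the automorphism of $P$ that fixes $e_i$ if $i\in\ell$ and changes its sign if $i\notin\ell$. If $\ell,\ell',\ell''$ are the three lines through a point, then $v_\ell v_{\ell'}=v_{\ell''}$. So the maps $v_\ell$ and the identity form a group $V\cong(\ZZ/2\ZZ)^3$. The group $B$ normalizes $V$ and permutes its seven non-trivial elements transitively. Put
\[
G=P\rtimes(V\rtimes B).
\]
This is a solvable group containing $F$ with index $8$. The centralizer in $B$ of $v=v_{\{1,2,4\}}$ is $T$, so
\begin{equation}\label{Gcosets}
F\cap vFv^{-1}=P\rtimes T,\qquad G=F\sqcup FvF .
\end{equation}

Define a bilinear form $\beta\colon P\times P\to\FF_3$ by the Legendre symbol, $\beta(e_i,e_j)=\left(\frac{j-i}{7}\right)$. It is alternating and $B$-invariant. For $(x,b),(y,b')\in F$ set
\[
\psi\big((x,b),(y,b')\big)=\zeta^{\,\beta(x,by)+\lambda(b)\sigma(y)} .
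\]
The first term of the exponent is a $2$-cocycle because $\beta$ is bilinear and invariant. The second is the cup product of two homomorphisms $F\to\FF_3$. Thus $\psi\in Z^2(F,\kx)$.

\begin{lemma}\label{nondeg}
The algebra $k_{\psi_v}[P\rtimes T]$ is simple.
\end{lemma}

\begin{proof}
Conjugation by $v$ sends $(x,t^i)$ to $(vx,t^i)$. Hence
\[
\psi_v\big((x,t^i),(y,t^j)\big)=\zeta^{\,\gamma(x,t^iy)+i\,\tau(y)},
\]
where $\gamma(x,y)=\beta(x,y)-\beta(vx,vy)$ and $\tau(y)=\sigma(y)-\sigma(vy)$.

The form $\gamma$ vanishes on each of the two eigenspaces $\langle e_1,e_2,e_4\rangle$ and $\langle e_0,e_3,e_5,e_6\rangle$ of $v$, and it pairs them through $2\beta$. In these bases the matrix of $\beta$ between the two eigenspaces is
\[
\begin{pmatrix}
-1&1&1&-1\\
-1&1&-1&1\\
-1&-1&1&1
\end{pmatrix}.
\]
Its rows, together with $(1,1,1,1)$, form a Hadamard matrix of order four, which is invertible modulo $3$. Therefore the radical of $\gamma$ is the line spanned by
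\[
r=e_0+e_3+e_5+e_6 .
\]

In the subalgebra $k_{\psi_v}[P]$ we have $[x][y]=\zeta^{2\gamma(x,y)}[y][x]$. So its center has basis $1,[r],[r]^2$, with $[r]^3=1$. It follows that $k_{\psi_v}[P]$ has three simple factors, whose units $p_0,p_1,p_2$ are the spectral idempotents of $[r]$.

Now $tr=r$ and $vr=-r$, so $\tau(r)=2\sigma(r)=2$ and $[t][r][t]^{-1}=\zeta^2[r]$. Thus conjugation by $[t]$ permutes $p_0,p_1,p_2$ cyclically. Consequently $k_{\psi_v}[P\rtimes T]$ is the algebra of $3\times 3$ matrices over
\[
p_0\,k_{\psi_v}[P\rtimes T]\,p_0=p_0\,k_{\psi_v}[P],
\]
which is simple.
\end{proof}

\begin{proposition}\label{D}
The category $\D:=\vect_G(F,\psi)$ satisfies the hypotheses of Proposition \ref{collapse}. It has dimension $8|F|$, it is solvable and group-theoretical, and it admits a fiber functor.
\end{proposition}

\begin{proof}
The first hypothesis holds by Lemma \ref{orbit}(1). The second follows from \eqref{Gcosets} and Lemmas \ref{count}(2) and \ref{nondeg}. The category $\D$ is Morita equivalent to $\vect_G$, and $G$ is solvable of order $8|F|$. Finally, $G=FV$ and $F\cap V=1$. So the module functors from $\M(F,\psi)$ to $\M(V,1)$ form a $\D$-module category of rank one \cite[Proposition 3.1]{Ost}, which is the same as a fiber functor.
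\end{proof}

\begin{remark}
One cannot simply replace $G$ by $P\rtimes S$ and $v$ by $w$. The fixed space of $w$ in $P$ has dimension five, so the analogue of $\gamma$ has a radical of dimension at least three, whatever $\beta$ is. The next section avoids this by letting $S$ act through the Brauer-Picard group rather than by group automorphisms.
\end{remark}

\section{The non-solvable category}\label{nonsolvable}

\subsection{The rank of an invertible bimodule category}
The following lemma can be extracted from \cite[Section 10]{ENO3}. We give a direct proof in terms of bisets.

\begin{lemma}\label{rank}
Let $\Lambda$ be a finite abelian group and let $L=\widehat\Lambda\subset\Lambda\oplus\widehat\Lambda$. Let $\X$ be an invertible $\vect_\Lambda$-bimodule category with associated isometry $\alpha$, and let $x\in\X$ be a simple object.
\begin{enumerate}
\item For $\chi,\chi'\in L$, we have $\alpha(\chi)=\chi'$ if and only if $\chi(a)=\chi'(b)$ for all $a,b\in\Lambda$ such that $a\otimes x\cong x\otimes b$.
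\item The rank of $\X$ is $|L\cap\alpha(L)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the biset of simple objects of $\X$. Since $\X$ is invertible, $\Lambda$ acts transitively on $X$ from each side \cite[Section 7]{GP}.

(1) An element of $L$ is the unit object of $\vect_\Lambda$ with the half-braiding given by that character. So the underlying functors of $\chi\otimes(-)$ and $(-)\otimes\chi'$ are the identity. An isomorphism of bimodule functors between them is a function $\theta\colon X\to\kx$ such that
\[
\theta(ay)=\chi(a)\theta(y),\qquad \theta(yb)=\chi'(b)\theta(y)
\]
for all $a,b\in\Lambda$ and $y\in X$. Such a function exists exactly when the formula $\theta(axb)=\chi(a)\chi'(b)$ is unambiguous, and this is the stated condition.

(2) Let $\Lambda_x$ be the stabilizer of $x$ for the left action. If $\chi\in L$ and $\alpha(\chi)\in L$, then $\chi$ is trivial on $\Lambda_x$ by (1). Conversely, suppose that $\chi$ is trivial on $\Lambda_x$. Setting $\chi'(b)=\chi(a)$ whenever $ax=xb$ defines a character $\chi'$, and $\alpha(\chi)=\chi'$. Hence
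\[
|L\cap\alpha(L)|=|\alpha^{-1}(L)\cap L|=[\Lambda:\Lambda_x]=|X|.\qedhere
\]
\end{proof}

\subsection{An extension by $\PSL_2(7)$}

\begin{proposition}\label{graded}
There is a faithfully $S$-graded fusion category $\G=\bigoplus_{s\in S}\G_s$ such that
\begin{enumerate}
\item $\bigoplus_{b\in B}\G_b\cong\vect_{M\rtimes B}$ as $B$-graded fusion categories;
\item $\G_s$ has rank one for every $s\notin B$;
\item $\G$ is not group-theoretical.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $A=M\oplus M$ the non-degenerate quadratic form $(x,y)\mapsto\zeta^{\,x\cdot x-y\cdot y}$, and let $S$ act on $A$ by $\pi_1\oplus\pi_2$. The subgroups
\[
L=\{(x,x):x\in M\},\qquad \Lambda=\{(x,-x):x\in M\}
\]
are complementary Lagrangians. So the form identifies $L$ with $\widehat\Lambda$, and $A$ with the metric group $\Lambda\oplus\widehat\Lambda$ of Subsection \ref{ext-facts}. By \eqref{brpic} we obtain a homomorphism $c\colon S\to\BrPic(\vect_\Lambda)$.

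The module $A$ is free over $\FF_3T$ by Lemma \ref{M}(1). Hence $H^3(S,A)=0$ and $H^4(S,\kx)=0$, by parts (1) and (2) of Lemma \ref{cohomology}. Thus $c$ is realized by an $S$-graded extension $\G$ of $\vect_\Lambda$.

For $s\in S$ we have $L\cap sL\cong\ker(\pi_1(s)-\pi_2(s))$. By Proposition \ref{two-reps} and Lemma \ref{rank}(2), the rank of $\G_s$ is $1$ if $s\notin B$, and it is $|\Lambda|$ if $s\in B$. This gives (2).

Every component has Frobenius-Perron dimension $|\Lambda|$, so all simple objects of $\G_B=\bigoplus_{b\in B}\G_b$ are invertible. Thus $\G_B\cong\vect_{\widetilde B}^\omega$, where $\widetilde B$ is an extension of $B$ with kernel $\Lambda$, and the class $\omega$ is trivial on $\Lambda$.

If $u$ acted trivially on $\Lambda$ by conjugation in $\widetilde B$, then Lemma \ref{rank}(1), applied to $\G_u$, would show that $u$ fixes $L$ pointwise. This is false. By Lemma \ref{M}(2), $\Lambda$ with the conjugation action is therefore isomorphic to $M$. As $H^2(B,M)=0$ by Lemma \ref{cohomology}(1), we get $\widetilde B\cong M\rtimes B$.

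Next we remove $\omega$. The module $H^1(M,\kx)=\widehat M$ is projective over $\FF_3T$. So is $H^2(M,\kx)\cong\bigwedge^2\widehat M$, which is a direct summand of $\widehat M\otimes\widehat M$. By Lemma \ref{cohomology}(1), the terms
\[
H^2\big(B,H^1(M,\kx)\big)\quad\text{and}\quad H^1\big(B,H^2(M,\kx)\big)
\]
of the Lyndon-Hochschild-Serre spectral sequence vanish. Since $\omega$ is trivial on $M$, it is inflated from a class in $H^3(B,\kx)$. By Lemma \ref{cohomology}(3), that class is the restriction of some $\eta\in H^3(S,\kx)$. We multiply the associativity constraint of $\G$ by a cocycle representing $\eta^{-1}$, through the grading. This leaves $c$ and the ranks unchanged, and the new category satisfies (1).

Finally, $\pi_1$ and $\pi_2$ are simple and non-isomorphic. So the only $S$-stable subgroups of $A$ of order $3^6$ are $M\oplus 0$ and $0\oplus M$. Neither is Lagrangian, and (3) follows from the criterion of \cite{GNN} quoted in Subsection \ref{ext-facts}.
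\end{proof}

\subsection{The dual category}
Let $\E=\G\boxtimes\vect_{\FF_3}$. By \eqref{Fsplit} and Proposition \ref{graded}(1), $\E$ contains $\vect_F$. Consider the subgroup
\[
K=\{(b,\lambda(b)):b\in B\}\subset(M\rtimes B)\times\FF_3=F .
\]

\begin{proposition}\label{C}
The category $\C:=\E(K,1)$ satisfies the hypotheses of Proposition \ref{collapse} and has dimension $8|F|$. It is weakly group-theoretical, but it is neither group-theoretical nor solvable, and $\Z(\C)$ contains $\Rep(S)$.
\end{proposition}

\begin{proof}
The group $K$ is a complement of $P=M\times\FF_3$ in $F$, and it acts on $P$ as $B$ does. A permutation module is self-dual, so the first hypothesis holds by Lemma \ref{orbit}(2).

By Proposition \ref{graded}(2), a simple object of $\E$ outside $\vect_F$ is determined by its degree in $S\times\FF_3$. So $X=(S\setminus B)\times\FF_3$, and $K$ acts on both sides by multiplication in the group $S\times\FF_3$. Suppose that $b,b'\in B$ satisfy
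\[
(b,\lambda(b))\,(w,0)=(w,0)\,(b',\lambda(b')).
\]
By \eqref{bruhat}, the first coordinate gives $b'\in T$ and $b=wb'w^{-1}=b'^{-1}$. The second coordinate then gives $2\lambda(b')=0$, whence $b=b'=1$. So the orbit of $(w,0)$ under $K\times K$ is free. It has $21^2=147\cdot 3=|X|$ elements, and the second hypothesis follows from Lemma \ref{count}(1).

The category $\C$ is Morita equivalent to $\E$, which is an $S$-graded extension of $\vect_P$. Hence $\C$ is weakly group-theoretical of dimension $168\cdot 3^7=8|F|$, and $\Z(\C)\cong\Z(\E)$ contains $\Rep(S)$. As $S$ is not solvable, neither is $\C$, by Subsection \ref{solv-facts}. If $\C$ were group-theoretical, so would be $\E$ and its fusion subcategory $\G$ \cite[Proposition 8.44]{ENO}. This contradicts Proposition \ref{graded}(3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\D$ and $\C$ be the categories of Propositions \ref{D} and \ref{C}. Those propositions give parts (2) and (3) of the theorem; the Hopf algebra is reconstructed from the fiber functor of $\D$. Both categories satisfy the hypotheses of Proposition \ref{collapse} for the same group $F$, of order $3^8\cdot 7$, and both have dimension $8|F|$. So in both cases
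\[
d=\sqrt{7|F|}=7\cdot 3^4=567,\qquad \kappa=567-81=486 .
\]
This is part (1). \qed

\begin{proof}[Proof of Corollary \ref{factors}]
Put $\C_j=\C^{\boxtimes j}\boxtimes\D^{\boxtimes(n-j)}$. These categories have the same fusion rules, and $\C_0$ is solvable. The category $\C_j$ is Morita equivalent to $\E^{\boxtimes j}\boxtimes\vect_{G^{n-j}}$. The latter is an $S^j$-graded extension of $\vect_{P^j\times G^{n-j}}$, and the group $P^j\times G^{n-j}$ is solvable. So the non-abelian composition factors of $\C_j$ are exactly $j$ copies of $S$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The action of $B$ on $\widehat P\cong P$ has $3$ fixed points, $24$ orbits of size $7$ and $96$ free orbits. Since $B$ has five irreducible representations, $F$ has $3\cdot5+24\cdot 3+96=183$. Hence $\C$ and $\D$ have rank $184$.
\item The category $\C$ is not group-theoretical. Theorem \ref{main} therefore does not decide the narrower question in which both categories are required to be group-theoretical.
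\end{enumerate}
\end{remark}

\section{Appendix: Cohomology of $B$ and $\PSL_2(7)$}

We keep the notation of Section \ref{fano}. The general facts on group cohomology used here can be found in \cite{AM}.

\begin{lemma}\label{cohomology}
\begin{enumerate}
\item Let $\Gamma$ be $B$ or $S$, and let $Y$ be a finite $\FF_3\Gamma$-module that is projective over $\FF_3T$. Then $H^i(\Gamma,Y)=0$ for all $i>0$.
\item $H^4(S,\kx)=0$.
\item The restriction map $H^3(S,\kx)\to H^3(B,\kx)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T$ is a Sylow $3$-subgroup of $\Gamma$, restriction embeds $H^i(\Gamma,Y)$ in $H^i(T,Y)=0$.

(2) We have $H^4(S,\kx)=\Hom(H_4(S,\ZZ),\kx)$. The Sylow subgroups of $S$ for the primes $3$ and $7$ are cyclic, so $H_4(S,\ZZ)$ is a $2$-group. The Poincar\'e series of $H^*(\operatorname{GL}_3(2),\FF_2)$ is
\[
\frac{1+z^3}{(1-z^2)(1-z^3)}=1+z^2+2z^3+z^4+\cdots,
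\]
see \cite{AM}. Let $r_i$ be the $2$-rank of the torsion subgroup of $H_i(S,\ZZ)$. By the universal coefficient theorem, $\dim H^i(S,\FF_2)=r_i+r_{i-1}$ for $i\geq1$. Starting from $r_0=0$, we find $r_1=0$, $r_2=1$, $r_3=1$ and $r_4=0$.

(3) For a cyclic group $Q$, the automorphism $x\mapsto x^m$ acts on $H^3(Q,\kx)\cong H^4(Q,\ZZ)$ as multiplication by $m^2$. Since $2^2\neq 1$ in $\FF_7$, the group $T$ fixes no non-zero element of $H^3(U,\kx)$. So $H^3(B,\kx)$ has no $7$-torsion, and it embeds in $H^3(T,\kx)$ by restriction. It is therefore enough to show that $H^3(S,\kx)\to H^3(T,\kx)$ is surjective.

Every automorphism of $T$ acts trivially on $H^3(T,\kx)$, and distinct conjugates of $T$ intersect trivially. By the double coset formula, the transfer from $T$ to $S$ followed by restriction to $T$ is multiplication by $[N_S(T):T]$. This number is prime to $3$, so the composite is bijective.
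\end{proof}

\end{document}
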